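\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{A Short Proof of the $C(5,1)$ Theorem for Claw-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\H{o}ri, Plummer, Ye and Zha proved that in a 3-connected claw-free graph any five vertices lie on a cycle which misses a prescribed sixth vertex. We give a short proof of this theorem. Local completions turn the forbidden vertex into a forbidden edge of a multigraph, and the resulting problem is settled by counting the prescribed vertices on the cycles of a 2-factor of a cubic graph. Apart from textbook facts on 2-connected graphs and matchings, everything that is used is proved here.
\end{abstract}

\section{Introduction}

A set of vertices of a graph is {\em cyclable} if some cycle contains all of them. By a theorem of Dirac \cite{D}, any three vertices of a 3-connected graph form a cyclable set. Holton, McKay, Plummer and Thomassen \cite{HMPT} raised three to nine for 3-connected cubic graphs. In such graphs one may also forbid an edge, at the price of prescribing fewer vertices.

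\begin{thm}[see \cite{EHL,HMPT}]\label{thm:cubic}
If $e$ is an edge of a 3-connected cubic graph $G$, then any five vertices of $G$ lie on a cycle of $G-e$.
\end{thm}

A {\em claw} is an induced $K_{1,3}$, and a graph without one is {\em claw-free}. Gy\H{o}ri and Plummer \cite{GP} showed that nine vertices are always cyclable in a 3-connected claw-free graph, and Chen \cite{ZC} described the exceptions for up to twelve vertices. A graph has {\em property $C(m,n)$} if, for any two disjoint vertex sets of sizes $m$ and $n$, some cycle contains the first set and misses the second. The subject of this paper is the main theorem of \cite{GPYZ}, which establishes $C(m,1)$ for all $m\le 5$.

\begin{thm}[Gy\H{o}ri, Plummer, Ye \& Zha, \cite{GPYZ}]\label{thm:main}
Let $z$ be a vertex of a 3-connected claw-free graph $G$, and let $S\subseteq V(G)\backslash\{z\}$ with $|S|\le 5$. Then $G-z$ has a cycle containing $S$.
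\end{thm}

An example in \cite{GPYZ} shows that five cannot be replaced by six. The proof given there treats $C(3,1)$, $C(4,1)$ and $C(5,1)$ in turn. It applies Perfect's theorem on disjoint paths, and an extension of it, repeatedly, and after each application it examines the possible ends of the new paths. We know of no other proof in the literature. The proof below needs no linkage theorem and treats all sizes of $S$ at once.

Our route, from a claw-free graph to a line graph and then to a cubic graph, is well established for problems without a forbidden vertex (cf.\ \cite{ZC,CLLLM,OZ}). It rests on the closure of Ryj\'a\v{c}ek \cite{R} and on the correspondence of Harary and Nash-Williams \cite{HN} between closed trails and cycles of line graphs. The closure of $G$ itself cannot simply be quoted here, since a cycle which avoids $z$ in the closure may need $z$ when it is pulled back to $G$. We therefore complete only those neighborhoods which are harmless in $G-z$, and then use K\"onig's theorem to represent $z$ by one extra edge.

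We assume neither Ryj\'a\v{c}ek's theorem nor Theorem~\ref{thm:cubic}. Section~2 proves the form of the former that we need by a single extremal choice. Section~3 proves an extension of the latter. Its two reductions are the standard ones of \cite{EHL,HMPT}, and a 2-factor then finishes the proof without any list of small cubic graphs. Theorem~\ref{thm:main} is deduced in Section~4.

\section{Ryj\'a\v{c}ek's Lemma on Local Completions}

Graphs are finite and simple, and $N_F(v)$ is the set of neighbors of $v$ in $F$. The {\em local completion} of $F$ at $v$ is obtained by adding all missing edges inside $N_F(v)$; we call these edges {\em new}. Except for the easy case of a vertex of degree two, the following lemma is essentially due to Ryj\'a\v{c}ek \cite{R} (see \cite{CFLR} for cycles through given vertices).

\begin{lemma}\label{lem:completion}
Let $F^*$ be the local completion of a claw-free graph $F$ at a vertex $v$, and let $N=N_F(v)$. Then the following hold:\\
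(1) $F^*$ is claw-free;\\
(2) if $F$ is 2-connected, and either $F[N]$ is connected or $|N|=2$, then the vertex set of every cycle of $F^*$ is cyclable in $F$.
\end{lemma}

\begin{proof}
(1) A claw of $F^*$ must use a new edge, so its center and one of its leaves lie in $N$. The other two leaves then lie outside $N\cup\{v\}$. Together with $v$, they are the leaves of a claw of $F$, a contradiction.

(2) Let $C$ be a cycle of $F^*$; we may assume that it uses a new edge. A {\em cover} is a family of disjoint paths of $F-v$, possibly single vertices, which have all their ends in $N$ and together contain $V(C)\backslash\{v\}$. Deleting from $C$ the new edges, and $v$ if it is present, leaves a cover. Consider the covers with the fewest paths. In such a cover, ends of different paths are nonadjacent, since otherwise two paths could be joined. As there is no claw at $v$, there are at most two paths. A single path closes through $v$ to the required cycle, so suppose that there are two. If $|N|=2$, then both are single vertices, and any cycle of $F$ through $v$ contains $V(C)$. Hence we may assume that $F[N]$ is connected.

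Choose a cover $\{P,Q\}$, an end $p$ of $P$ and an end $q$ of $Q$ so that the distance between $p$ and $q$ in $F[N]$ is as small as possible. This distance is at least two. Let $y$ follow $p$ on a shortest $p$--$q$ path of $F[N]$. Then $y$ is closer to each of $p$ and $q$ than they are to each other. It follows that
\begin{description}
\item[$(*)$] {\sl no cover with two paths has $y$ as an end of one path and $p$ or $q$ as an end of the other.}
\end{description}
In particular, $y$ is not an end of $P$ or $Q$. Suppose that $y$ lies on neither path, or that its two neighbors on its path are adjacent. Then we can bypass $y$, if necessary, and append it to $P$ at $p$. This contradicts $(*)$.

So $y$ is an inner vertex of a path $R\in\{P,Q\}$, and its neighbors on $R$ are nonadjacent. As there is no claw at $y$, one of these neighbors, say $y'$, is adjacent to $v$. The two ends of $R$ are adjacent, since otherwise they and an end of the other path would be the leaves of a claw at $v$. Add the edge between them to $R$ and delete $yy'$. This turns $R$ into a path with ends $y,y'\in N$ and leaves the other path unchanged, again contradicting $(*)$.
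\end{proof}

\section{Closed Trails through Five Vertices}

Multigraphs may have loops and parallel edges, and two parallel edges form a cycle. Let $H$ be a multigraph with a set $T$ of vertices, called {\em terminals}. For $X\subseteq V(H)$, let $\delta(X)$ be the set of edges with exactly one end in $X$. We say that $X$ {\em splits} $T$ if there are terminals both inside and outside $X$. The set $T$ is {\em 3-edge-connected in $H$} if $|\delta(X)|\ge 3$ whenever $X$ splits $T$; that is, deleting at most two edges never separates two terminals.

We use Sch\"onberger's form \cite{Sch} of Petersen's theorem: {\sl every edge $xy$ of a 2-edge-connected cubic multigraph $H$ lies in a perfect matching.} We recall how it follows from Tutte's 1-factor theorem (cf.\ \cite{LP}). Let $\{x,y\}\subseteq U\subseteq V(H)$. At most $3|U|-2$ edges leave $U$, and each odd component of $H-U$ receives an odd number of them, hence at least three. So there are fewer than $|U|$ odd components, and by parity at most $|U|-2$. This is Tutte's condition for $H-\{x,y\}$.

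\begin{lemma}\label{lem:subcubic}
Let $H$ be a multigraph of maximum degree at most three, and let $T$ be 3-edge-connected in $H$ with $2\le |T|\le 5$. Then, for every edge $e$, there is a cycle of $H-e$ containing $T$.
\end{lemma}

\begin{proof}
Take a counterexample with $|V(H)|+|E(H)|$ minimum. A nonempty set $X$ with no terminals and $|\delta(X)|\le 1$ could be deleted, any remaining edge taking the role of $e$ if $e$ disappears. So $H$ is 2-edge-connected. A vertex of degree two is not a terminal and could be suppressed, the resulting edge taking the role of $e$ if it absorbs $e$. So $H$ is cubic, and it has no loops because it has no bridges.
\medskip

\noindent{\bf Claim~1.} {\sl If $X$ splits $T$, and both $X$ and $Y=V(H)\backslash X$ have at least two vertices, then $|\delta(X)|\ge 4$.}
\medskip

\noindent{\em Proof of Claim~1.} Suppose that $|\delta(X)|=3$. By symmetry, assume that $e$ does not have both ends in $X$. Form $H_X$ by deleting the edges inside $X$ and shrinking $X$ to one vertex, which is declared a terminal. Form $H_Y$ in the same way. Both multigraphs are smaller than $H$. They satisfy the hypotheses, since each has between two and five terminals, and a cut splitting its terminals is a cut of $H$ splitting $T$.

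Thus $H_X-e$ has a cycle through its terminals, and this cycle uses two edges of $\delta(X)$. Let $f$ be the third edge; note that $f=e$ if $e\in\delta(X)$. Next, $H_Y-f$ has a cycle through its terminals, which must use the same two edges of $\delta(X)$. The edges of the two cycles together form a cycle of $H-e$ containing $T$, a contradiction.
\medskip

\noindent{\bf Claim~2.} {\sl Every edge other than $e$ has a terminal as an end.}
\medskip

\noindent{\em Proof of Claim~2.} By Claim~1, a cut of size three which splits $T$ consists of the edges at one terminal. So if $f\ne e$ has no terminal as an end, then $T$ is 3-edge-connected in $H-f$, which is a smaller counterexample.
\medskip

Let $M$ be a perfect matching containing $e$. The 2-factor $H-M$ avoids $e$, so it has at least two cycles. By Claim~2, at least half of the vertices of each cycle are terminals. By Claim~1, at least four edges of $M$ leave each cycle. So each cycle has at least four vertices and at least two terminals. Since $|T|\le 5$, there are exactly two cycles: a cycle $C$ with two terminals, and a cycle $D$ with at most three. Hence $C=abcda$, where $a$ and $c$ are the terminals, and $D$ has length at most six. As $|V(H)|$ is even, this length is four or six. Each vertex $u$ of $C$ is matched by $M$ to a vertex $u'$ of $D$.

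It suffices to find $u\in\{a,c\}$ and $v\in V(C)$ such that
\[ u'v'\in E(D)\quad\mbox{and}\quad e\notin\{uu',vv'\}. \]
Indeed, one of the two $u$--$v$ paths of $C$ contains both $a$ and $c$. This path, the edges $uu'$ and $vv'$, and the path $D-u'v'$ then form a cycle of $H-e$ containing $T$.

If $D$ has length four, choose $u\in\{a,c\}$ with $uu'\ne e$. At least one of the two neighbors $v'$ of $u'$ on $D$ has $vv'\ne e$, as required.

If $D$ has length six, then terminals and non-terminals alternate on $D$. The two vertices of $D$ other than $a',b',c',d'$ are matched to each other. They are opposite on $D$, since otherwise their matching edge and a path of $D$ would form a cycle of length at most three, whose vertex set would violate Claim~1. So $a',b',c',d'$ are the ends of two disjoint edges of $D$. One of these edges, say $u'v'$, satisfies $e\notin\{uu',vv'\}$. One of its ends, say $u'$, is not a terminal, and so $u\in\{a,c\}$ by Claim~2. This completes the proof.
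\end{proof}

The degree restriction disappears if cycles are replaced by closed trails.

\begin{thm}\label{thm:trail}
Let $H$ be a loopless multigraph, and let $T$ be 3-edge-connected in $H$ with $2\le |T|\le 5$. Then, for every edge $e$, there is a closed trail of $H-e$ containing $T$.
\end{thm}

\begin{proof}
Replace each vertex $u$ by its own copy $B_u$ of a 3-edge-connected cubic graph with at least $|E(H)|$ edges, for instance a large prism. For each edge $uv$ of $H$, subdivide an edge of $B_u$ and an edge of $B_v$, and let $uv$ join the two subdividing vertices. Use each edge of each $B_u$ at most once. The result is a cubic graph $H'$. For each $t\in T$, take one original vertex of $B_t$ as a terminal of $H'$.

Each edge $uv$ of $H$ extends to a path of length three from an original vertex of $B_u$ to one of $B_v$, and these paths are edge-disjoint. Deleting at most two edges of $H'$ breaks at most two of these paths, and does not separate two original vertices of the same $B_u$. So the terminals are 3-edge-connected in $H'$. By Lemma~\ref{lem:subcubic}, they lie on a cycle of $H'-e$. The edges of $H$ on this cycle, taken in order, form the required trail.
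\end{proof}

\section{Property $C(5,1)$ for Claw-free Graphs}

Recall that the line graph $L(H)$ has the edges of $H$ as its vertices, two of them being adjacent when they share an end. We also recall K\"onig's theorem (cf.\ \cite{LP}): in a bipartite graph, the maximum number of disjoint edges equals the minimum number of vertices meeting all edges.
\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
We may assume that $S\ne\emptyset$. Suppose that the theorem fails, and fix $V(G)$, $S$ and $z$. Choose the counterexample $G$ with as many edges as possible. The graph $F=G-z$ is 2-connected and claw-free, and $S$ is not cyclable in $F$.
\medskip

\noindent{\bf Claim~1.} {\sl $F=L(H)$ for a simple triangle-free graph $H$ in which every edge has an end of degree at least three.}
\medskip

\noindent{\em Proof of Claim~1.} Let $v\in V(F)$, and suppose that $N_F(v)$ induces a connected graph or has just two vertices. The local completion $G^*$ of $G$ at $v$ is 3-connected, and it is claw-free by Lemma~\ref{lem:completion}(1). Moreover, $G^*-z$ is the local completion of $F$ at $v$, so $S$ is not cyclable in $G^*-z$ by Lemma~\ref{lem:completion}(2). Hence $G^*=G$, and $N_F(v)$ is a clique.

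So for every $v\in V(F)$, either $N_F(v)$ is a clique with at least two vertices, or it induces a disconnected graph with at least three vertices. In the second case there are exactly two components and both are complete, because there is no claw at $v$. Thus $v$ lies either in one maximal clique of $F$, or in two which meet only in $v$. In both cases it lies in a maximal clique with at least three vertices.

Take the maximal cliques of $F$ as vertices of $H$. Each $v\in V(F)$ becomes an edge joining its two maximal cliques, or joining its only maximal clique to an additional vertex of degree one. Then $H$ is simple, $F=L(H)$, and each edge has an end of degree at least three. The edges of a triangle of $H$ would lie in one maximal clique of $F$, and so would have a common end. This is impossible, and Claim~1 follows.
\medskip

From now on, regard $S$ and $Z=N_G(z)$ as sets of edges of $H$.
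\medskip

\noindent{\bf Claim~2.} {\sl There are two distinct vertices $x$ and $y$ of $H$ which together meet every edge of $Z$.}
\medskip

\noindent{\em Proof of Claim~2.} As there is no claw at $z$, no three edges of $Z$ are disjoint. If $Z$ forms a bipartite graph, then the claim follows from K\"onig's theorem. Otherwise $Z$ contains an odd cycle $Q$, necessarily of length five. Since $H$ is simple and triangle-free, any other edge of $H$ has at most one end on $Q$, and so misses two disjoint edges of $Q$. Hence $Z=E(Q)$.

The vertices of degree at least three meet every edge of the odd cycle $Q$, so some edge $v$ of $Q$ has two such ends. At each end of $v$, choose an edge not in $Q$. These two edges are disjoint, because $H$ is simple and triangle-free, and they are not in $Z$. Together with $z$, they are the leaves of a claw of $G$ at $v$. This contradiction proves Claim~2.
\medskip

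Let $H^+$ be the multigraph obtained from $H$ by adding an edge $e$ joining $x$ and $y$. If we identify $e$ with $z$, then $G$ is a spanning subgraph of $L(H^+)$ by Claim~2. So $L(H^+)$ is 3-connected.

For each $s\in S$, choose an end $t_s$ of $s$ with degree at least three in $H$, and let $T=\{t_s : s\in S\}$. If $|T|=1$, then $S$ lies in a clique of $F$ with at least three vertices, and so is cyclable. Hence $2\le |T|\le 5$. Suppose that deleting a set $R$ of at most two edges from $H^+$ separates two vertices of $T$. Each of the two keeps an incident edge, and these edges lie in different components of $L(H^+)-R$, a contradiction. So $T$ is 3-edge-connected in $H^+$.

By Theorem~\ref{thm:trail}, the graph $H=H^+-e$ has a closed trail $W$ containing $T$. It has at least three edges, since $H$ is simple. List the edges of $W$ in cyclic order, and insert each $s\in S\backslash E(W)$ at a place where $W$ passes through $t_s$. The edges in the resulting list are distinct, and consecutive ones share an end. So the list is a cycle of $L(H)=G-z$ containing $S$. This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

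\section{Concluding Remarks}

The value five matters at only one point: it limits the 2-factor in Lemma~\ref{lem:subcubic} to two cycles, one of which is a quadrilateral. With six terminals the 2-factor may instead consist of two pentagons, each carrying three terminals, as happens in the Petersen graph. This agrees with the example in \cite{GPYZ} of a 3-connected claw-free graph without property $C(6,1)$, which arises from the Petersen graph by expanding each vertex into a triangle.

\end{document}
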